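# Analyticity of density functional theory in three dimensions: degenerate ground states and the Görling–Levy series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact density functional and the density-to-potential map of $N$ interacting electrons on a flat torus of dimension at most three. Coulomb interactions and point nuclei are included, and nothing is assumed about the spectrum. For every strictly positive $H^2$ density, we prove that the adiabatic connection is real analytic outside a locally finite set of coupling constants, where it has convergent one-sided expansions in fractional powers. For an open and dense set of densities, no fractional power occurs at zero coupling. There the Görling–Levy series converges and the exchange-only potential exists, whether or not the Kohn–Sham ground state is degenerate. This does not extend to all densities. When the highest occupied and lowest unoccupied Kohn–Sham levels cross, the correlation energy is of order $\lambda^{4/3}$ in the coupling constant and there is no exchange-only potential. Near such a crossing, the radius of convergence of the Görling–Levy series is asymptotic to an explicit constant times the Kohn–Sham gap to the power $3/2$.

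## 1. Introduction

### 1.1. Motivation

Kohn–Sham density functional theory (DFT) compares interacting electrons with non-interacting ones of the same density $\rho$. The two systems are joined by the *adiabatic connection*: the interaction is multiplied by $\lambda\in[0,1]$, and the external potential $v(\rho;\lambda)$ is adjusted to keep the density fixed. Approximate functionals are routinely built by interpolating in $\lambda$, by expanding at $\lambda=0$ as proposed by Görling and Levy [GL93], or by splitting off an exchange-only potential. All of this presumes that $v(\rho;\lambda)$ is a regular function.

For spinless fermions on an interval, the presumption is a theorem. Building on [SPR+24, Cor26], Corso and Laestadius [CL25] proved that $v$ is real analytic in $(\rho,\lambda)$. They left higher dimensions open, and asked for the radius of convergence of the Görling–Levy series. Su and Liu [SL26] have since proved local analyticity in $\rho$ on closed manifolds of any dimension, for non-interacting particles and near potentials with a gap at the Fermi level.

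Both results need a non-degenerate ground state. This is automatic in the setting of [CL25]. In three dimensions it is not even generic: Ullrich and Kohn [UK02] and Penz and van Leeuwen [PvL23] found that densities of degenerate ground states occupy whole regions, and Remark 2.4 gives an open set of them. The ground-state energy is in general not differentiable at the corresponding potentials, so there is no smooth map to invert. Three questions therefore remain.

1. What is left of analyticity along the adiabatic connection? Can its singular points accumulate?
2. Does the Görling–Levy series converge, and does the exchange-only potential exist, when the Kohn–Sham ground state is degenerate?
3. What limits the radius of convergence?

Accumulating singular points are discussed in [KM11] and [LCP+24]. The latter paper also raises the problem of the exchange-only potential.

### 1.2. Main contributions

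We answer these questions for periodic systems.

1. For *every* strictly positive $H^2$ density, the adiabatic connection on $[0,1]$ consists of finitely many analytic arcs, with convergent Puiseux expansions at their endpoints. The same holds locally along every analytic curve of densities and couplings.
2. The density-to-potential map is jointly analytic on an open dense set. On an open dense set of densities, degenerate ones included, the Görling–Levy series converges and the exchange-only potential exists.
3. At a twofold crossing of the Fermi level of a closed-shell system, both of these last statements fail. We compute the singularity and the leading asymptotics of the radius of convergence nearby.

### 1.3. Outline of the paper

Section 2 states the results. Section 3 collects preliminary facts, and Section 4 constructs the density-to-potential map. Sections 5, 6 and 7 prove the three main theorems. Section 8 lists open problems, and Appendix A contains the facts about analytic functions that we use.

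### Notation

Let $\mathbb T$ be a flat torus of dimension $d\le3$. Fix $N\ge2$ and a number $q\ge1$ of spin states. Put $\mathcal H=\bigwedge^N L^2(\mathbb T;\mathbb C^q)$ and $\mathcal V=L^2(\mathbb T;\mathbb R)$. Unlabelled norms and scalar products are those of $L^2$. Fix an even function $w\in\mathcal V$. For $v\in\mathcal V$ and $\lambda\in\mathbb R$, let
$$H(v,\lambda)=-\Delta+\lambda W+\hat v,\qquad W=\sum_{i<j}w(x_i-x_j),\qquad \hat v=\sum_j v(x_j),$$
and let $E(v,\lambda)$ be its lowest eigenvalue. For $d=3$, the periodic Coulomb potential, whose nonzero Fourier modes are $4\pi/|k|^2$, belongs to $\mathcal V$.

We write $\mathcal H_m$ for the space of $m$-tuples $\Psi=(\Psi_1,\dots,\Psi_m)$ in $\mathcal H$, on which operators act componentwise. The corresponding Sobolev spaces are $\mathcal H^s$ and $\mathcal H^s_m$. Set
$$\rho_{\Phi,\Psi}(x)=N\,\mathrm{Re}\sum_{a,\ \mathrm{spins}}\int(\overline{\Phi_a}\Psi_a)(x,x_2,\dots,x_N)\,dx_2\cdots dx_N,\qquad\rho_\Psi=\rho_{\Psi,\Psi}.$$
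A normalized tuple is called an *ensemble*. It describes the mixed state $\sum_a|\Psi_a\rangle\langle\Psi_a|$. It is a *ground-state ensemble* if $H(v,\lambda)\Psi=E(v,\lambda)\Psi$, and we then say that $v$ *represents* $\rho_\Psi$ at coupling $\lambda$.

Our densities form the set
$$\mathcal D=\Big\{\rho\in H^2(\mathbb T;\mathbb R):\ \min\rho>0,\ \int\rho=N\Big\},$$
with the $H^2$ topology. Its tangent space $\mathcal X_0$ consists of the $H^2$ functions of mean zero. By (3.3) below, $\mathcal D$ contains every strictly positive density that is represented by some $v\in\mathcal V$.

The Lieb functional $F(\rho;\lambda)$ is the infimum of the expectation of $H(0,\lambda)$ over mixed states with density $\rho$ and finite kinetic energy [Lie83]. It is concave in $\lambda$, and
$$E(v,\lambda)-\langle v,\rho\rangle\le F(\rho;\lambda),\qquad\text{with equality if $v$ represents $\rho$.}\tag{1.1}$$

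## 2. Main results

We first need to know that the adiabatic connection exists. We know of no published proof for $d\ge2$, so one is included.

**Proposition 2.1 (The density-to-potential map).** *For every $(\rho,\lambda)\in\mathcal D\times\mathbb R$ there is exactly one potential $v(\rho;\lambda)\in\mathcal V$ that represents $\rho$ at coupling $\lambda$ and has ground-state energy zero. It depends continuously on $(\rho,\lambda)$, and*
$$F(\rho;\lambda)=-\langle v(\rho;\lambda),\rho\rangle,\qquad D_\rho F(\rho;\lambda)\sigma=-\langle v(\rho;\lambda),\sigma\rangle\quad(\sigma\in\mathcal X_0).\tag{2.1}$$

By (2.1), the analyticity statements below pass from $v$ to $F$. We call $\dim\ker H(v(\rho;\lambda),\lambda)$ the *degeneracy* at $(\rho,\lambda)$.

**Theorem 2.2 (Piecewise analyticity).** *Let $s\mapsto(\rho_s,\lambda_s)\in\mathcal D\times\mathbb R$ be real analytic on an open interval $I$. For each $s_0\in I$ and each sign, there are an integer $\nu\ge1$ and $u_k\in\mathcal V$ such that*
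$$v(\rho_s;\lambda_s)=\sum_{k\ge0}u_k\,|s-s_0|^{k/\nu}\qquad\text{for small }\pm(s-s_0)\ge0,$$
*with absolute convergence in $\mathcal V$. Outside a set with no accumulation point in $I$, the function $s\mapsto v(\rho_s;\lambda_s)$ is real analytic and the degeneracy is locally constant.*

Let $\mathcal D_{\rm GL}$ be the set of $\rho_0\in\mathcal D$ such that, near $(\rho_0,0)$ and for $\lambda\ge0$, the map $v(\rho;\lambda)$ agrees with a map that is real analytic in a full neighborhood of $(\rho_0,0)$.

**Theorem 2.3 (Generic analyticity).**

1. *The map $v$ is real analytic on an open dense subset of $\mathcal D\times\mathbb R$.*
2. *The set $\mathcal D_{\rm GL}$ is open and dense in $\mathcal D$.*

**Remark 2.4 (Degeneracy is not exceptional).** Theorem 2.3 cannot be obtained by discarding degenerate ground states. Take $q=2$ and $N=4$. At $\lambda=0$ the uniform density is represented by a constant potential. Suppose it were a limit of densities with non-degenerate Kohn–Sham ground states. These have the form $2(\varphi_1^2+\varphi_2^2)$ with real orbitals. By Proposition 2.1, a subsequence of the orbitals converges in $H^2$ to eigenfunctions of $-\Delta$. In the limit $\varphi_1$ is constant, so $\varphi_2$ is continuous, has mean zero and has constant nonzero modulus. This is impossible. Thus all densities near the uniform one are degenerate at $\lambda=0$.

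For the third result we need the usual splitting of the energy. Put $v_{\rm H}=w*\rho$ and $E_{\rm H}=\frac12\langle v_{\rm H},\rho\rangle$. Following [LCP+24, CL25], define the exchange energy, the correlation energy and the exchange-correlation potential by
$$E_{\rm H}+E_{\rm x}=\partial_\lambda^+F(\rho;0),\qquad \lambda E_{\rm c}(\rho;\lambda)=F(\rho;\lambda)-F(\rho;0)-\lambda(E_{\rm H}+E_{\rm x}),$$
$$v(\rho;0)=v(\rho;\lambda)+\lambda v_{\rm H}+\lambda v_{\rm xc}(\rho;\lambda)\quad\text{modulo constants.}$$
The *exchange-only potential* is $v_{\rm x}=\lim_{\lambda\downarrow0}v_{\rm xc}$, when this limit exists.

Now let $d=3$, $q=2$, $N=2n$, and let $w$ be the Coulomb potential. Let $\varepsilon_1<\varepsilon_2\le\cdots$ be the eigenvalues of $-\Delta+v(\rho;0)$ on $L^2(\mathbb T)$. The Kohn–Sham gap is $g(\rho)=\varepsilon_{n+1}-\varepsilon_n$. We call $\rho_*\in\mathcal D$ a *crossing density* if
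$$\varepsilon_{n-1}<\varepsilon_n=\varepsilon_{n+1}<\varepsilon_{n+2}\qquad\text{and}\qquad\rho_*=2\sum_{j\le n}\varphi_j^2$$
for some choice of real orthonormal eigenfunctions $\varphi_j$. For example, on a rectangular torus with sides $L_1>L_2,L_3$ and with $N=4$, one can take $\rho_*=2|\mathbb T|^{-1}(1+2\cos^2(2\pi x_1/L_1))$.

Write $\varphi=\varphi_n$, $\chi=\varphi_{n+1}$ and $H_0=H(v(\rho_*;0),0)\ge0$. Let $\Phi_0$ be the Slater determinant in which $\varphi_1,\dots,\varphi_n$ are doubly occupied. Define
$$K=\langle\varphi\chi,\,w*(\varphi\chi)\rangle,\qquad \beta=\inf\big\{\langle\psi,H_0\psi\rangle:\ \psi\in\mathcal H^1,\ \rho_{\Phi_0,\psi}=\varphi^2-\chi^2\big\}.\tag{2.2}$$

**Theorem 2.5 (Closing of the Kohn–Sham gap).** *Let $\rho_*$ be a crossing density. Then $K,\beta\in(0,\infty)$, and the following holds.*

1. *There is a non-constant $u\in\mathcal V$ such that, as $\lambda\downarrow0$,*
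$$\lambda E_{\rm c}(\rho_*;\lambda)=-\frac32\Big(\frac{K^4}{2\beta}\Big)^{1/3}\lambda^{4/3}+O(\lambda^{5/3}),\qquad v(\rho_*;\lambda)=v(\rho_*;0)+\lambda^{2/3}u+O(\lambda).$$
*In particular, $v_{\rm xc}(\rho_*;\lambda)$ diverges like $\lambda^{-1/3}$. Moreover, $E_{\rm x}$ is not differentiable at $\rho_*$.*
2. *Densities with $g(\rho)>0$ accumulate at $\rho_*$. For those near $\rho_*$, the function $F(\rho;\cdot)$ is analytic at $0$, and the radius of convergence of its Taylor series is*
$$R(\rho)=\Big(\frac{4}{3\sqrt3\,K\sqrt\beta}+o(1)\Big)\,g(\rho)^{3/2}\qquad\text{as }\rho\to\rho_*.$$

For comparison, two levels at distance $2g$ coupled by $\lambda K$ give the radius $g/K$. The extra factor $\sqrt g$ is caused by the density constraint.

### 2.1. Applications

**Corollary 2.6 (Adiabatic connection).** *For every $\rho\in\mathcal D$ there are $0=\lambda_0<\dots<\lambda_k=1$ with the following property. On each interval $(\lambda_{i-1},\lambda_i)$, the functions $v(\rho;\cdot)$ and $F(\rho;\cdot)$ are analytic, the degeneracy is constant, and every ground-state ensemble with density $\rho$ has interaction energy $\partial_\lambda F(\rho;\lambda)$.*

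**Corollary 2.7 (Görling–Levy series and exchange-only potential).** *On the open dense set $\mathcal D_{\rm GL}$, the functional $E_{\rm x}$ is analytic, and $v_{\rm x}$ exists and equals $DE_{\rm x}$. There are analytic functionals $E^{{\rm GL}k}_{\rm c}$ on $\mathcal D_{\rm GL}$ such that*
$$\lambda E_{\rm c}(\rho;\lambda)=\sum_{k\ge2}\lambda^kE_{\rm c}^{{\rm GL}k}(\rho),\qquad v_{\rm xc}(\rho;\lambda)=v_{\rm x}(\rho)+\sum_{k\ge2}\lambda^{k-1}DE_{\rm c}^{{\rm GL}k}(\rho).$$
*Both series converge absolutely for small $\lambda>0$, locally uniformly in $\rho$. The second converges in $\mathcal V$ modulo constants.*

### 2.2. Proof strategy

We treat the potential and the ensemble together as unknowns. The Schrödinger equation and the density constraint then form an analytic system whose linearization is Fredholm, regardless of degeneracy. Hence the set of ground-state ensembles is described locally by finitely many variables subject to finitely many analytic equations and inequalities. The ensemble need not be unique, but the potential is. A single analytic arc in this set therefore determines the potential, and the curve selection lemma gives Theorem 2.2.

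For Theorem 2.3, a category argument makes the Puiseux expansion jointly analytic in the density on an open set. Perturbation theory shows that the first fractional power in the potential cannot appear in the energy. Since the potential is the derivative of the energy, there is no first fractional power.

For Theorem 2.5, we reduce the problem exactly to one equation for the amplitude $a$ of a doubly excited determinant. To leading order, this equation says that $a$ is a critical point of $2K\lambda a+2ga^2+\beta a^4$.

### 2.3. Connection with previous results

The pair of spaces $(L^2,H^2)$ and the Fredholm property of the gapped, non-interacting response operator appear in [SL26]. The identity behind our Fredholm lemma is a form of the equation for the density in [LPS84]. The a priori bound of Section 4 adapts the stability argument of Schoen and Uhlenbeck [SU84] for harmonic maps into spheres, which is used for eigenvalue optimization in [KS24, Vin25].

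Finite-dimensional reduction combined with analytic geometry is standard in bifurcation theory [BT03]. The first step of Section 6.2 is a Banach-space analogue of Pawłucki's Puiseux theorem with parameters [Paw84]. Perturbation theory at a degenerate Fermi level was studied for the reduced Hartree–Fock model in [CM14]. The square-root singularity of $E_{\rm x}$ in Section 7 is a counterpart of the exchange force of density-matrix functional theory [SS19].

Compactness of $\mathbb T$ is used throughout. On $\mathbb R^3$, a Coulomb ground-state density can fail to have a Kohn–Sham potential in Lieb's class [OAI26].

## 3. Mathematical preliminaries

### 3.1. Sobolev estimates

We identify $\Psi\in\mathcal H_m$ with the function $f(x)=\sqrt N\,\Psi(x,\cdot)$ on $\mathbb T$. It takes values in the $L^2$ space $\mathfrak h$ of all remaining variables, which we regard as a real Hilbert space. Thus $\rho_\Psi=|f|^2$.

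The embeddings $H^{7/4}(\mathbb T)\subset L^\infty$ and $H^{3/4}(\mathbb T)\subset L^4$ hold for Hilbert-valued functions. They give
$$\|\hat v\Psi\|\le C\|v\|\,\|\Psi\|_{H^{7/4}},\tag{3.1}$$
$$|\langle\Phi,\hat v\Psi\rangle|\le C\|v\|\,\|\Phi\|_{H^{3/4}}\|\Psi\|_{H^{3/4}},\tag{3.2}$$
and the same bounds for $W$. They also give
$$\|\rho_{\Phi,\Psi}\|_{H^2}\le C\|\Phi\|_{H^2}\|\Psi\|_{H^2},\quad \|\rho_{\Phi,\Psi}\|_\infty\le C\|\Phi\|_{H^{7/4}}\|\Psi\|_{H^{7/4}},\quad\|\rho_{\Phi,\Psi}\|\le C\|\Phi\|_{H^{7/4}}\|\Psi\|.\tag{3.3}$$
In particular, $H(v,\lambda)$ is self-adjoint on $\mathcal H^2$ with compact resolvent, and $E$ is locally Lipschitz.

Let $\|v\|_*$ be the supremum of $\big|\int v|\phi|^2\big|$ over the unit ball of $H^1(\mathbb T)$. Since $H^1\subset L^4$ is compact, weak convergence in $\mathcal V$ implies convergence in $\|\cdot\|_*$.

**Lemma 3.1 (Convergence of ground states).** *Let $v_k\rightharpoonup v$ in $\mathcal V$ and $\lambda_k\to\lambda$, and let $m$ be the multiplicity of $E(v,\lambda)$. Then $E(v_k,\lambda_k)\to E(v,\lambda)$, and for large $k$ every mixed ground state of $H(v_k,\lambda_k)$ is described by some $\Psi^k\in\mathcal H^2_m$. Any such sequence has a subsequence converging in $H^{7/4}$ to a ground-state ensemble of $H(v,\lambda)$. If $v_k\to v$ in $\mathcal V$, it converges in $H^2$.*

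*Proof.* The quadratic forms differ by $o(1)\|\Psi\|_{H^1}^2$. By the min-max principle every eigenvalue converges, so the ground-state multiplicity is eventually at most $m$. By (3.1), the $\Psi^k$ are bounded in $H^2$. Rellich's compactness theorem gives a subsequence converging in $H^{7/4}$, and the equation passes to the limit. If $v_k\to v$, the equation shows that $\Delta\Psi^k$ converges in $L^2$. ∎

### 3.2. Uniqueness of the potential

The following force-balance argument replaces unique continuation.

**Lemma 3.2 (Hohenberg–Kohn theorem).** *Let $\Psi$ be a ground-state ensemble of $H(v,\lambda)$ with density $\rho\in\mathcal D$. If $u\in\mathcal V$ and $\hat u\Psi=c\Psi$ with $c\in\mathbb R$, then $u$ is constant. Consequently, a potential $v'$ gives equality in (1.1) only if $v'-v$ is constant.*

*Proof.* For smooth real $\phi$, put $\xi=\nabla\phi/\rho\in H^2$ and $A=\sum_j\big(\xi(x_j)\cdot\nabla_j+\frac12\operatorname{div}\xi(x_j)\big)$. Then $A\Psi\in L^2$ and $2\,\mathrm{Re}\,\overline\Psi A\Psi=\sum_j\operatorname{div}_j(\xi(x_j)|\Psi|^2)$. Hence
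$$0=2\,\mathrm{Re}\langle A\Psi,(\hat u-c)\Psi\rangle=\int u\operatorname{div}(\rho\xi)=\int u\,\Delta\phi,$$
so $u$ is constant. If $v'$ gives equality in (1.1), then $\Psi$ is also a ground-state ensemble of $H(v',\lambda)$, and we take $u=v'-v$. ∎

### 3.3. The local energy balance and the Fredholm property

Define
$$\mathcal T(v,\Psi,\lambda)(x_1)=N\sum_{a,\ \rm spins}\int\Big(|\nabla\Psi_a|^2+\Big(\sum_{j\ge2}v(x_j)+\lambda W\Big)|\Psi_a|^2\Big)dx_2\cdots dx_N,$$
where $\nabla$ is the gradient in all variables.

**Lemma 3.3 (Local energy balance).** *For all $v\in\mathcal V$ and $\Psi\in\mathcal H^2_m$,*
$$\tfrac12\Delta\rho_\Psi+\rho_{\Psi,H(v,\lambda)\Psi}=v\rho_\Psi+\mathcal T(v,\Psi,\lambda).\tag{3.4}$$
*If $v_k\rightharpoonup v$, $\lambda_k\to\lambda$ and $\Psi^k\to\Psi$ in $H^{7/4}$, then $\mathcal T(v_k,\Psi^k,\lambda_k)\to\mathcal T(v,\Psi,\lambda)$ in $L^2$. The derivative of $\mathcal T$ in $(v,\Psi)$ is compact from $\mathcal V\times\mathcal H_m^2$ to $L^2$.*

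*Proof.* To obtain (3.4), use $\frac12\Delta|f|^2=|\nabla f|^2+f\cdot\Delta f$ and integrate by parts in $x_2,\dots,x_N$.

The map $\mathcal T$ is affine in $(v,\lambda)$ and quadratic in $\Psi$. For fixed $x$, the associated bilinear expression is bounded by $C(1+\|v\|_*+|\lambda|)\,n_\Phi(x)n_\Psi(x)$, where $n_\Psi(x)=\|\Psi(x,\cdot)\|+\|\nabla\Psi(x,\cdot)\|$. Moreover, $\|n_\Psi\|_{L^4}\le C\|\Psi\|_{H^{7/4}}$. So $\mathcal T$ is a continuous $L^2$-valued polynomial for the norms $\|\cdot\|_*$ and $\|\cdot\|_{H^{7/4}}$. Both remaining claims follow. ∎

Consider the polynomial map of real Hilbert spaces
$$\mathcal N(v,\Psi;\rho,\lambda)=\big(H(v,\lambda)\Psi,\ \rho_\Psi-\rho\big)\in\mathcal H_m\times H^2(\mathbb T;\mathbb R),\qquad(v,\Psi)\in Z_m:=\mathcal V\times\mathcal H^2_m.$$

**Lemma 3.4 (Fredholm property).** *At a zero of $\mathcal N$ with $\rho\in\mathcal D$, the derivative in $(v,\Psi)$,*
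$$L(u,\psi)=\big(H(v,\lambda)\psi+\hat u\Psi,\ 2\rho_{\Psi,\psi}\big),$$
*is Fredholm of index zero. For $q=2$, the same holds if all wave functions are restricted to be real spin singlets.*

*Proof.* The map $J(\eta,\sigma)=\big(\eta,\frac12(\Delta-1)\sigma+\rho_{\Psi,\eta}\big)$ is an isomorphism from $\mathcal H_m\times H^2$ onto $\mathcal H_m\times L^2$. Differentiating (3.4) and using $H(v,\lambda)\Psi=0$ gives
$$JL(u,\psi)=\big((1-\Delta)\psi+\hat u\Psi,\ \rho u\big)+\big((\hat v+\lambda W-1)\psi,\ (2v-1)\rho_{\Psi,\psi}+D\mathcal T(u,\psi)\big).$$
The first term is triangular, and it is invertible because $\min\rho>0$. The second is compact by (3.1), (3.3) and Lemma 3.3. All operators on wave functions that appear here preserve the real singlets. ∎

## 4. The density-to-potential map

We prove Proposition 2.1 by showing that the representable pairs $(\rho,\lambda)$ form an open and closed set.

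**Lemma 4.1 (A priori bound).** *Let $(\rho,\lambda)$ range over a compact subset of $\mathcal D\times\mathbb R$. There is $C$ such that every mean-zero $v\in\mathcal V$ representing $\rho$ at coupling $\lambda$ satisfies $\|v\|+|E(v,\lambda)|\le C$.*

*Proof.* Write $E=E(v,\lambda)$ and $h=-\Delta+v$. Let $\Psi$ be a ground-state ensemble with density $\rho$.

*Step 1: a weak bound.* Given $\rho'\in\mathcal D$, choose a finite set $S$ of reciprocal lattice vectors with $|S|\ge|\mathbb T|\,\|\rho'\|_\infty$. With a fixed spin, put
$$\gamma=\frac1{|S|}\sum_{k\in S}\big|\sqrt{\rho'}e^{ik\cdot x}\big\rangle\big\langle\sqrt{\rho'}e^{ik\cdot x}\big|.$$
This operator has density $\rho'$, and $0\le\gamma\le1$ by Bessel's inequality. It is therefore a convex combination of rank-$N$ projections. The corresponding mixture of Slater determinants has kinetic energy at most $\|\nabla\sqrt{\rho'}\|^2+N\max_S|k|^2$.

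Together with (3.2), this shows that $F$ is bounded on a uniform neighborhood of the compact set. By (1.1), $F(\rho+\sigma;\lambda)\ge F(\rho;\lambda)-\langle v,\sigma\rangle$ for small $\sigma\in\mathcal X_0$. Since $v$ has mean zero and $E=F(\rho;\lambda)+\langle v,\rho\rangle$, we get
$$|\langle v,\sigma\rangle|\le C\|\sigma\|_{H^2}\quad\text{for all }\sigma\in H^2,\qquad|E|\le C.\tag{4.1}$$

*Step 2: a lower bound on $h$.* Let $\phi_1$ be a normalized ground state of $h$, with eigenvalue $\varepsilon_1$. In the span of $N$ fixed plane waves, choose orthonormal $\phi_2,\dots,\phi_N$ orthogonal to $\phi_1$. These are bounded in $C^2$. Test $H(v,\lambda)$ with $\phi_1\wedge\dots\wedge\phi_N$, all spins being equal. Each pair of orbitals contains a bounded one, so the interaction energy is $O(\|w\|_{L^1})$. Now (4.1) yields $E\le\varepsilon_1+C$, and hence
$$h\ge-C.\tag{4.2}$$
The operators $h_j+C$ acting on the individual particles are thus nonnegative, and they commute. Therefore
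$$\|(h_1+C)\Psi\|\le\Big\|\sum_j(h_j+C)\Psi\Big\|=\|(E+NC-\lambda W)\Psi\|.$$
In terms of $f$, this gives
$$G:=\|hf\|\le C\big(1+\|\Psi\|_{H^{7/4}}\big).\tag{4.3}$$

*Step 3: a sphere-valued map.* Let $r=\sqrt\rho$, $U=f/r\in H^2(\mathbb T;\mathfrak h)$ and $e=|\nabla U|^2\in L^2$. Since $|U|=1$, we have $U\cdot\partial_jU=0$ and $U\cdot\Delta U=-e$. Splitting $hf$ into its components parallel and orthogonal to $U$ gives
$$v=-e+b,\quad b=\frac{\Delta r+U\cdot hf}{r},\qquad-\Delta U=eU+\frac{2\nabla r\cdot\nabla U+(hf)^\perp}{r}.$$
Consequently $\|b\|\le C(1+G)$ and
$$\|\nabla^2U\|=\|\Delta U\|\le\|e\|+C\|e\|^{1/2}+CG.$$
Only the components of $\partial_j\partial_kU$ orthogonal to $U$ contribute to $\partial_j|\nabla U|$. So, almost everywhere,
$$\big|\nabla|\nabla U|\big|^2\le|\nabla^2U|^2-\sum_{j,k}(U\cdot\partial_j\partial_kU)^2\le|\nabla^2U|^2-\frac{e^2}{d}.$$
Testing (4.2) with $|\nabla U|\in H^1(\mathbb T)$ now yields
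$$\Big(1+\frac1d\Big)\|e\|^2\le\big(\|e\|+C\|e\|^{1/2}+CG\big)^2+C(1+G)\|e\|.$$
Thus $\|e\|\le C(1+G)$, and so $\|v\|\le C(1+G)$.

*Step 4: conclusion.* As $|f|=r$ is bounded, $\|\Delta f\|\le\|vf\|+G\le C(1+G)$. Antisymmetry, (4.3) and interpolation give
$$\|\Psi\|_{H^2}\le C(1+G)\le C\big(1+\|\Psi\|_{H^2}^{7/8}\big).$$
Hence $\|\Psi\|_{H^2}$, $G$ and $\|v\|$ are bounded. ∎

**Lemma 4.2 (Openness).** *Suppose that $v$ represents $\rho\in\mathcal D$ at coupling $\lambda$, and that $(\rho_k,\lambda_k)\to(\rho,\lambda)$. Then $\rho_k$ is representable at coupling $\lambda_k$ for large $k$.*

*Proof.* Let $B$ be the closed unit ball of the mean-zero functions in $\mathcal V$. By Lemma 3.1, the function $u\mapsto E(v+u,\lambda_k)-\langle v+u,\rho_k\rangle$ has a maximizer $u_k$ on $B$.

Let $D_k$ be the compact convex set of densities of ground-state ensembles of $H(v+u_k,\lambda_k)$. By first-order perturbation theory, the one-sided derivative of $E$ there in a direction $u$ is $\min_{\sigma\in D_k}\langle u,\sigma\rangle$. Maximality and the minimax theorem give $\sigma_k=\rho_{\Psi^k}\in D_k$ with $\langle u-u_k,\sigma_k-\rho_k\rangle\le0$ for all $u\in B$. Either $\sigma_k=\rho_k$, as desired, or
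$$\sigma_k-\rho_k=\theta_ku_k,\qquad\theta_k>0,\qquad\|u_k\|=1.$$

Suppose the second case occurs infinitely often. Every weak limit of $u_k$ maximizes the limiting problem, so $u_k\rightharpoonup0$ by Lemma 3.2. Along a subsequence, $\Psi^k$ converges in $H^{7/4}$ and $\sigma_k$ converges uniformly. Then $\theta_k=\langle u_k,\sigma_k-\rho_k\rangle\to0$, so $\sigma_k\to\rho$.

We have $u_k\in H^2$ and $\langle u_k,\Delta(\sigma_k-\rho_k)\rangle=-\theta_k\|\nabla u_k\|^2\le0$. Pairing (3.4) with $u_k$, and writing $E_k=E(v+u_k,\lambda_k)$, we obtain
$$\int u_k^2\sigma_k\le\Big\langle u_k,\ \tfrac12\Delta\rho_k+(E_k-v)\sigma_k-\mathcal T(v+u_k,\Psi^k,\lambda_k)\Big\rangle.$$
The second entry converges in $L^2$, so the right side tends to zero. The left side is at least $\min\sigma_k\to\min\rho>0$, a contradiction. ∎

*Proof of Proposition 2.1.* Uniqueness follows from Lemma 3.2. Let $(\rho_k,\lambda_k)\to(\rho,\lambda)$ in $\mathcal D\times\mathbb R$, and let $v_k$ represent $\rho_k$ with zero energy. By Lemmas 4.1 and 3.1, a subsequence converges weakly to a zero-energy potential representing $\rho$, and the ensembles converge in $H^{7/4}$. By (3.4),
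$$v_k=\rho_k^{-1}\big(\tfrac12\Delta\rho_k-\mathcal T(v_k,\Psi^k,\lambda_k)\big),$$
so the convergence is strong. Hence the representable pairs form a closed set, on which $v$ is continuous.

This set is open by Lemma 4.2. It contains the uniform density at $\lambda=0$, because the ground-state projection of $-\Delta$ is translation invariant. As $\mathcal D\times\mathbb R$ is connected, every pair is representable.

Finally, (1.1) gives the first formula in (2.1), as well as
$$-\langle v(\rho;\lambda),\sigma\rangle\le F(\rho+\sigma;\lambda)-F(\rho;\lambda)\le-\langle v(\rho+\sigma;\lambda),\sigma\rangle.$$
The second formula follows by continuity. ∎

## 5. Piecewise analyticity

Write $p=(\rho,\lambda)\in\mathcal P=\mathcal D\times\mathbb R$ and $z=(v,\Psi)\in Z_m$. Define
$$\mathcal G_m=\{(z,p):\ \mathcal N(z;p)=0,\ H(v,\lambda)\ge0\}.$$
Thus $(z,p)\in\mathcal G_m$ exactly when $v=v(p)$ and $\Psi$ is a ground-state ensemble with density $\rho$.

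**Lemma 5.1 (Finite-dimensional reduction).** *Let $(z_0,p_0)\in\mathcal G_m$, and let $\mu$ be the degeneracy at $p_0$. There are a bounded linear map $\Pi:Z_m\to\mathbb R^\ell$, an open neighborhood $O$ of $(0,p_0)$ in $\mathbb R^\ell\times\mathcal P$, an analytic map $\zeta:O\to Z_m$, and sets*
$$S_r=\{(y,p)\in O:\ b_r=0,\ e_1>0,\dots,e_r>0\},\qquad0\le r<\mu,$$
*defined by real analytic functions $b_r,e_j$ on $O$, such that the following holds.*

1. *If $(y,p)\in S_r$, then $(\zeta(y,p),p)\in\mathcal G_m$ and the degeneracy at $p$ is $\mu-r$.*
2. *If $(z,p)\in\mathcal G_m$ is close to $(z_0,p_0)$, then $(\Pi(z-z_0),p)$ lies in some $S_r$.*

*Proof.* Let $L$ be the Fredholm operator of Lemma 3.4. Let $\Pi$ and $Q$ be the orthogonal projections onto $\ker L\cong\mathbb R^\ell$ and onto $\operatorname{ran}L$. The map
$$(z,p)\mapsto\big(Q\mathcal N(z;p),\ \Pi(z-z_0),\ p\big)$$
is an analytic diffeomorphism near $(z_0,p_0)$. Let $\zeta(y,p)$ be the $z$-component of the preimage of $(0,y,p)$. Every nearby zero of $\mathcal N$ then satisfies $z=\zeta(\Pi(z-z_0),p)$.

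Let $P$ be the projection onto $\ker H(v_0,\lambda_0)$. For $H=H(v,\lambda)$ with $(v,\lambda)$ near $(v_0,\lambda_0)$, the operator $P^\perp HP^\perp$ is positive and invertible on $\operatorname{ran}P^\perp$. The Schur complement
$$M=PHP-PHP^\perp(P^\perp HP^\perp)^{-1}P^\perp HP$$
is a Hermitian $\mu\times\mu$ matrix depending analytically on $(v,\lambda)$. We have $H\ge0$ if and only if $M\ge0$, and $\dim\ker H=\dim\ker M$.

Let $e_1,\dots,e_\mu$ be the elementary symmetric functions of the eigenvalues of $M$. They are the coefficients of $\det(t+M)$, and hence analytic. The matrix $M$ is nonnegative of rank $r$ exactly when $e_1,\dots,e_r>0$ and $e_{r+1}=\dots=e_\mu=0$. Evaluate these functions at $\zeta(y,p)$ and set
$$b_r=\|\mathcal N(\zeta(y,p);p)\|^2_{\mathcal H_m\times H^2}+\sum_{j>r}e_j^2.$$
Both assertions follow. ∎

*Proof of Theorem 2.2.* Write $p(s)=(\rho_s,\lambda_s)$ and take $s_k\downarrow s_0$. By Proposition 2.1 and Lemma 3.1, after passing to a subsequence there are points $(z_k,p(s_k))\in\mathcal G_m$ converging to some $(z_0,p(s_0))\in\mathcal G_m$. Apply Lemma 5.1 at the limit. For some $r$, the point $(0,s_0)$ lies in the closure of the semianalytic set
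$$\{(y,s):\ s>s_0,\ (y,p(s))\in S_r\}\subset\mathbb R^{\ell+1}.$$

The curve selection lemma (Appendix A) gives an analytic arc $(y(t),s(t))$ that equals $(0,s_0)$ at $t=0$ and lies in this set for small $t>0$. We have $s(t)-s_0=ct^\nu(1+O(t))$ with $c>0$. After an analytic change of parameter, $s(t)=s_0+t^\nu$.

By uniqueness of the potential, $v(p(s_0+t^\nu))$ is the first component of $\zeta(y(t),p(s_0+t^\nu))$ for small $t\ge0$. The latter is analytic at $t=0$, which proves the expansion. It also shows that $v\circ p$ is analytic, with constant degeneracy $\mu-r$, on an interval $(s_0,s_0+\delta)$. The same argument applies to the left of $s_0$. Hence exceptional points cannot accumulate at any $s_0\in I$. ∎

## 6. Generic analyticity and the Görling–Levy series

### 6.1. Analyticity on an open dense set

*Proof of Theorem 2.3(1).* Let $\mathcal U\subset\mathcal P$ be open and nonempty, and let $\pi$ denote projection onto $\mathcal P$. The spaces $\mathcal G_m$ are second countable, and their projections cover $\mathcal P$. So $\mathcal P$ is covered by the projections of countably many sets $S_r$ from Lemma 5.1.

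By Baire's theorem, one of these sets has a part $S$ lying over $\mathcal U$ with $\pi(S)$ non-meager. This $S$ is the zero set of an analytic function $b$ on an open set $O'\subset\mathbb R^\ell\times\mathcal U$.

Call a connected analytic submanifold $\mathcal M\subset O'$ of finite codimension $c$ *large* if $\pi(\mathcal M\cap S)$ is non-meager. Some component of $O'$ is large. The map $\pi|_{\mathcal M}$ is Fredholm of index $\ell-c$. By the Sard–Smale theorem, a large $\mathcal M$ contains a regular point of this map, so $c\le\ell$. Choose a large $\mathcal M$ with $c$ maximal.

We claim that $\mathcal M\subset S$. Otherwise, by connectedness, $b|_{\mathcal M}$ vanishes to finite order at each point of $\mathcal M\cap S$. Cover $\mathcal M$ by countably many charts and fix a countable dense set of directions in each. Every point of $\mathcal M\cap S$ then lies in one of the sets $\{b'=0,\ Db'\ne0\}$, where $b'$ is $b$ or an iterated derivative of $b$ in these directions. The components of these sets form a countable family of submanifolds of codimension $c+1$. One of them is large, which contradicts maximality.

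Near a regular point of $\pi|_{\mathcal M}$, the implicit function theorem gives an analytic section $p\mapsto(y(p),p)\in\mathcal M\subset S$ over an open subset of $\mathcal U$. There $v(p)$ is the first component of $\zeta(y(p),p)$, so it is analytic. ∎

### 6.2. Absence of fractional powers

**Lemma 6.1 (The first fractional power).** *Let $\rho\in\mathcal D$, and let $\alpha>0$ be a non-integer. Suppose that*
$$v(\rho;\lambda)=a(\lambda)+\lambda^\alpha u+o(\lambda^\alpha)\qquad(\lambda\downarrow0),$$
*where $u\in\mathcal V$ and $a$ is a $\mathcal V$-valued polynomial. Then $F(\rho;\lambda)=G(\lambda)+o(\lambda^\alpha)$ for a function $G$ analytic at $0$.*

*Proof.* Put $H_\lambda=H(a(\lambda),\lambda)$. By Rellich's theorem [Kat76, Chapter VII, §3], the eigenvalues issuing from the ground-state energy at $\lambda=0$ are analytic functions $E_1,\dots,E_m$, with orthonormal eigenvectors analytic in $\mathcal H^2$. Let $E_1$ be the lowest one for small $\lambda>0$.

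Since $\alpha$ is not an integer, each difference $E_i-E_1$ is either $o(\lambda^\alpha)$ or at least $c\lambda^{\lfloor\alpha\rfloor}$ with $c>0$. Let $Q_\lambda$ be the analytic projection onto the eigenvectors of the first kind. Because $H_\lambda-E_1+C\ge\frac12(1-\Delta)$, we have, with a smaller $c$,
$$\langle\psi,(H_\lambda-E_1)\psi\rangle\ge c\lambda^{\lfloor\alpha\rfloor}\|\psi\|_{H^1}^2\qquad\text{if }Q_\lambda\psi=0.$$

Let $b$ be the lowest eigenvalue of $Q_0\hat uQ_0$ on $\operatorname{ran}Q_0$, and fix $\theta>0$. For normalized $\Psi$, put $x=\|(1-Q_\lambda)\Psi\|_{H^1}$. By (3.2), uniformly in $\Psi$,
$$\big\langle\Psi,\big(H_\lambda-E_1+\theta\lambda^\alpha(\hat u-b)\big)\Psi\big\rangle\ge c\lambda^{\lfloor\alpha\rfloor}x^2-C\lambda^\alpha(x+x^2)-o(\lambda^\alpha)\ge-o(\lambda^\alpha).$$
A trial state in $\operatorname{ran}Q_\lambda$ gives the matching upper bound. Therefore
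$$E(a(\lambda)+\theta\lambda^\alpha u,\lambda)=E_1(\lambda)+\theta b\lambda^\alpha+o(\lambda^\alpha).$$

Set $G(\lambda)=E_1(\lambda)-\langle a(\lambda),\rho\rangle$ and $b'=b-\langle u,\rho\rangle$. By (1.1),
$$F(\rho;\lambda)\ge G(\lambda)+\theta b'\lambda^\alpha+o(\lambda^\alpha)\qquad\text{for every }\theta>0.$$
Equality holds for $\theta=1$, by the hypothesis and the Lipschitz continuity of $E$. Taking $\theta=\frac12$ and $\theta=2$ shows that $b'=0$. ∎

*Proof of Theorem 2.3(2).* Openness is clear from the definition. Let $\mathcal U\subset\mathcal D$ be open and nonempty.

*Step 1: a jointly analytic Puiseux expansion.* For integers $\nu,k\ge1$, let $A_{\nu,k}$ be the set of $\rho\in\mathcal D$ for which $t\mapsto v(\rho;t^\nu)$ extends from $[0,1/k)$ to a holomorphic function $V(\rho,\cdot)$ on $|t|<1/k$, with norm at most $k$ in $L^2(\mathbb T;\mathbb C)$.

By Proposition 2.1 and Vitali's theorem, $A_{\nu,k}$ is closed in $\mathcal D$ and $V$ is jointly continuous. By Theorem 2.2, these sets cover $\mathcal D$. Hence one of them contains a ball $B\subset\mathcal U$.

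By part (1), $V$ is analytic near some $(\rho_1,t_1)\in B\times(0,1/k)$. By Lemma A.1, it is then analytic near $(\rho_1,0)$. So, on a ball $B'$ around $\rho_1$ and for small $t\ge0$,
$$v(\rho;t^\nu)=\sum_jv_j(\rho)t^j,\qquad F(\rho;t^\nu)=\sum_jF_j(\rho)t^j,$$
with analytic coefficients. Comparing coefficients in (2.1) gives
$$F_j(\rho)=-\langle v_j(\rho),\rho\rangle,\qquad DF_j(\rho)\sigma=-\langle v_j(\rho),\sigma\rangle\quad(\sigma\in\mathcal X_0).\tag{6.1}$$

*Step 2: only integer powers occur.* Suppose that $j$ is the least index not divisible by $\nu$ for which $v_j\not\equiv0$ on $B'$. Lemma 6.1 applies at every $\rho\in B'$ with $\alpha=j/\nu$, and it gives $F_j\equiv0$ on $B'$. The second formula in (6.1) shows that each $v_j(\rho)$ is constant. The first shows that this constant is zero, a contradiction.

Thus $V$ is an analytic function of $(\rho,t^\nu)$, and $\rho_1\in\mathcal D_{\rm GL}$. ∎

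### 6.3. Proof of the corollaries

A ground-state ensemble $\Psi$ with density $\rho$ at coupling $\lambda$ is a trial state at every other coupling. Hence
$$F(\rho;\lambda')\le F(\rho;\lambda)+(\lambda'-\lambda)\langle\Psi,W\Psi\rangle.\tag{6.2}$$
It follows that $\partial_\lambda F=\langle\Psi,W\Psi\rangle$ wherever the derivative exists. Corollary 2.6 is now Theorem 2.2 for the curve $s\mapsto(\rho,s)$. For Corollary 2.7, expand $F$ and $v$ in powers of $\lambda$ and use (6.1) with $\nu=1$. ∎

## 7. Closing of the Kohn–Sham gap

We now prove Theorem 2.5. Let $\rho_*$ be a crossing density.

### 7.1. Densities near a crossing

The functions $\varphi^2,\varphi\chi,\chi^2$ are linearly independent. Indeed, a nontrivial relation among them cannot be given by a definite quadratic form. It therefore factors, and says that the product of two nonzero continuous eigenfunctions is zero. One of them then vanishes on an open set. This is impossible for an $H^2$ solution of a Schrödinger equation with an $L^{3/2}_{\rm loc}$ potential in three dimensions [JK85].

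In particular, $\varphi\chi$ is a nonzero function of mean zero, so $K>0$.

Choose $u\in\mathcal V$ with $\langle u,\varphi^2\rangle=\langle u,\varphi\chi\rangle=0$ and $\langle u,\chi^2\rangle=1$. For small $\tau>0$, the potential $v(\rho_*;0)+\tau u$ has gap $\tau+O(\tau^2)$, and its $n$-th orbital tends to $\pm\varphi$. Thus gapped densities accumulate at $\rho_*$.

Conversely, let $\rho\to\rho_*$ with $g(\rho)>0$. By Proposition 2.1, the Kohn–Sham eigenvalues converge, and so does the projection onto the lowest $n-1$ orbitals. Any $H^2$ limit of the $n$-th orbital lies in $\operatorname{span}\{\varphi,\chi\}$ and has square $\varphi^2$. So the $n$-th and $(n+1)$-st orbitals converge to $\varphi$ and $\chi$, up to sign.

In the rest of this section, $\rho$ is either $\rho_*$ or a gapped density near it. The symbols $g,\varphi,\chi,\Phi_0,H_0,K,\beta$ refer to $\rho$, and $v_0=v(\rho;0)$. Values at $\rho_*$ carry a star where this matters. All estimates are uniform in $\rho$.

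Let $P$ project onto the six-dimensional space in which $\varphi_1,\dots,\varphi_{n-1}$ are doubly occupied and the other two electrons occupy $\operatorname{span}\{\varphi,\chi\}$. On this space $H_0=g\,\mathsf n$, where $\mathsf n$ counts the electrons in $\chi$. On its complement, $H_0\ge c>0$.

The real singlets in $\operatorname{ran}P$ have an orthonormal basis $\Phi_0,\Phi_1,\Phi_2$ with $\mathsf n\Phi_j=j\Phi_j$. Here $\Phi_2$ is obtained from $\Phi_0$ by replacing $\varphi$ with $\chi$. The Slater–Condon rules give
$$\rho_{\Phi_0,\Phi_1}=\sqrt2\,\varphi\chi,\qquad\rho_{\Phi_0,\Phi_2}=0,\qquad\rho_{\Phi_2}=\rho+2(\chi^2-\varphi^2),\qquad\langle\Phi_2,W\Phi_0\rangle=K.\tag{7.1}$$

### 7.2. Reduction to one equation

For a potential $v$, a real singlet $\Psi$ and a number $\theta$, consider the system
$$H(v,\lambda)\Psi=\theta\Phi_2,\qquad\rho_\Psi=\rho,\qquad\langle\Phi_2,\Psi\rangle=a.\tag{7.2}$$

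**Lemma 7.1 (Normal form).** *Near $(v_0,\Phi_0,0)$, the system (7.2) has a solution $(v,\Psi,\theta)$ that extends holomorphically in $(\lambda,a)$ to a fixed complex neighborhood of $(0,0)$, with uniform bounds. It satisfies*
$$\theta=K\lambda+2ga+2\beta a^3+O(|a|^4+|\lambda a|+|\lambda|^2),$$
$$v=v_0+a^2u_2+O(|a|^3+|\lambda|),\qquad\Psi=\Phi_0+a\Phi_2+O(|a|^2+|\lambda|),$$
*where*
$$\langle u_2,\rho\rangle=0,\qquad\langle u_2,\chi^2-\varphi^2\rangle=\beta,\qquad\langle u_2,\varphi\chi\rangle=O(g).\tag{7.3}$$
*Moreover, $\beta\to\beta_*\in(0,\infty)$ as $\rho\to\rho_*$.*

*Proof.* The linearization of (7.2) is
$$\mathcal L(u,\psi,\vartheta)=\big(H_0\psi+\hat u\Phi_0-\vartheta\Phi_2,\ 2\rho_{\Phi_0,\psi},\ \langle\Phi_2,\psi\rangle\big).$$
It is Fredholm of index zero by Lemma 3.4.

Let $\rho=\rho_*$, and let $(u,\psi,\vartheta)$ be in its kernel. Pairing the first equation with $\psi$ gives $\langle\psi,H_0\psi\rangle=0$. Hence $\psi=c_0\Phi_0+c_1\Phi_1$, with $c_0\rho+\sqrt2c_1\varphi\chi=0$. Integration gives $c_0=0$, and then $c_1=0$. Now $\hat u\Phi_0=\vartheta\Phi_2$. By (7.1), $\vartheta=0$, and Lemma 3.2 gives $u=0$.

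So $\mathcal L$ is invertible at $\rho_*$, and it is uniformly invertible nearby by Section 7.1. Since (7.2) is a quadratic system with uniformly bounded coefficients, the implicit function theorem applies uniformly.

Set $\lambda=0$, and let $(u_j,\psi_j,\vartheta_j)$ be the coefficient of $a^j$. By (7.1), $(u_1,\psi_1,\vartheta_1)=(0,\Phi_2,2g)$. At second order,
$$H_0\psi_2+\hat u_2\Phi_0=\vartheta_2\Phi_2,\qquad2\rho_{\Phi_0,\psi_2}=-\rho_{\Phi_2},\qquad\langle\Phi_2,\psi_2\rangle=0.$$
Pairing the first equation with $\Phi_2$, $\Phi_0$ and $\Phi_1$ gives, in turn, $\vartheta_2=0$, $\langle u_2,\rho\rangle=0$ and $\langle u_2,\varphi\chi\rangle=O(g)$.

The vector $\psi=\psi_2+\frac12\Phi_0$ satisfies the constraint in (2.2), and $H_0\psi=-\hat u_2\Phi_0$. Every other admissible $\psi'$ thus satisfies $\mathrm{Re}\langle\psi'-\psi,H_0\psi\rangle=0$. So $\psi$ is a minimizer, and
$$\beta=\langle\psi,H_0\psi\rangle=\langle u_2,\chi^2-\varphi^2\rangle.$$
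This expression converges as $\rho\to\rho_*$. If $\beta_*$ were zero, then $\psi\in\ker H_0$, and hence $\varphi^2-\chi^2=c_0\rho_*+\sqrt2c_1\varphi\chi$. Integration gives $c_0=0$, contradicting linear independence.

At third order, $H_0\psi_3+\hat u_2\Phi_2+\hat u_3\Phi_0=\vartheta_3\Phi_2$ with $\psi_3\perp\Phi_2$. Pairing with $\Phi_2$ gives $\vartheta_3=\langle u_2,\rho_{\Phi_2}\rangle=2\beta$. In the same way, $\partial_\lambda\theta(0,0)=\langle\Phi_2,W\Phi_0\rangle=K$. ∎

Since $K\to K_*>0$, the equation $\theta=0$ can be solved for $\lambda$ on a fixed disc:
$$\lambda=\Lambda(a)=-\frac2K(ga+\beta a^3)+O(g|a|^2+|a|^4).\tag{7.4}$$
Along this curve $\Psi$ is an eigenfunction. We must check that it is the ground state.

**Lemma 7.2 (Ground-state property).** *Let $a$ be real and small, with $\eta:=g+\beta a^2>0$, and let $\lambda=\Lambda(a)$. Then $\Psi$ is the ground state of $H=H(v,\lambda)$, and therefore $v=v(\rho;\lambda)$.*

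*Proof.* We have $\lambda=O(\eta^{3/2})$ and $v-v_0=a^2u_2+O(\eta^{3/2})$. By (7.3), $P\hat u_2P=\beta\,\mathsf n+O(g)$. Hence $PHP=\eta\,\mathsf n+O(\eta^{3/2})$.

The perturbation $H-H_0$ is $O(\eta)$ as a form on $H^1$. So for $\psi\perp\Phi_0$,
$$\langle\psi,H\psi\rangle\ge(\eta-C\eta^{3/2})\|P\psi\|^2+\tfrac c2\|P^\perp\psi\|^2.$$
The second eigenvalue of $H$ is thus positive. As $H\Psi=0$, the first is zero. ∎

### 7.3. Proof of Theorem 2.5

Write $W_0=\langle\Phi_0,W\Phi_0\rangle$. Along the curve (7.4), with the scalar product extended bilinearly for complex $a$,
$$\langle\Psi,W\Psi\rangle=W_0+2Ka+O(|a|^2+g|a|).\tag{7.5}$$

*Part (1).* Here $g=0$. For small $\lambda>0$, (7.4) has the real solution
$$a=-\Big(\frac{K\lambda}{2\beta}\Big)^{1/3}\big(1+O(\lambda^{1/3})\big).$$
Lemmas 7.1 and 7.2 give the expansion of $v$ with $u=(K/2\beta)^{2/3}u_2$, which is non-constant by (7.3). By (6.2) and (7.5),
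$$\partial_\lambda F=W_0-2K\Big(\frac{K\lambda}{2\beta}\Big)^{1/3}+O(\lambda^{2/3}).$$
Integration gives the expansion of $\lambda E_{\rm c}$, and shows that $(E_{\rm H}+E_{\rm x})(\rho_*)=W_0$.

For small $\tau>0$, the state $\sqrt{1-\tau}\,\Phi_0-\sqrt\tau\,\Phi_2$ is a ground state of $H_0$ with density $\rho_\tau=\rho_*+2\tau(\chi^2-\varphi^2)$. By (6.2),
$$(E_{\rm H}+E_{\rm x})(\rho_\tau)\le W_0-2K\sqrt\tau+O(\tau).$$
Thus $E_{\rm x}$ has infinite slope at $\rho_*$ in this direction.

*Part (2).* Put $a=\sqrt g\,y$ and $\lambda=g^{3/2}\mu$. By (7.4) and (7.5), as $\rho\to\rho_*$,
$$\Lambda_\rho(y):=g^{-3/2}\Lambda(\sqrt g\,y)\to\Lambda_*(y):=-\frac2{K_*}(y+\beta_*y^3),\qquad\omega_\rho(y):=\frac{\langle\Psi,W\Psi\rangle-W_0}{2K\sqrt g}\to y,$$
uniformly on compact subsets of $\mathbb C$. By Lagrange inversion, the inverse germ of $\Lambda_*$ at $0$ is
$$y_*(\mu)=\sum_{j\ge0}\frac{(-\beta_*)^j}{2j+1}\binom{3j}{j}\Big(-\frac{K_*\mu}2\Big)^{2j+1}.$$
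Its radius of convergence is $\mu_*=4/(3\sqrt3\,K_*\sqrt{\beta_*})$.

For the lower bound, take $r<r'<\mu_*$. The function $y_*$ is injective, and $|\Lambda_*|=r'$ on the boundary of $\Omega=y_*(\{|\mu|<r'\})$. By Rouché's theorem, for $\rho$ near $\rho_*$ and $|\mu|<r$, the equation $\Lambda_\rho(y)=\mu$ has exactly one root in $\Omega$. This root is holomorphic in $\mu$, vanishes at $0$, and is real for real $\mu$. By Lemma 7.2 and (2.1), $F(\rho;\cdot)$ extends holomorphically to $|\lambda|<rg^{3/2}$. Hence $\liminf R(\rho)g^{-3/2}\ge\mu_*$.

For the upper bound, suppose that $R(\rho)\ge rg^{3/2}$ along a sequence $\rho\to\rho_*$, with $r>\mu_*$. Using the Taylor series of $F$, define
$$Y_\rho(\mu)=\frac{\partial_\lambda F(\rho;g^{3/2}\mu)-W_0}{2K\sqrt g},\qquad|\mu|<r.$$
Then $Y_\rho(0)=0$. Put $\widetilde\Lambda_\rho=\Lambda_\rho\circ\omega_\rho^{-1}$, which tends to $\Lambda_*$ uniformly on compact sets. By (6.2), $\widetilde\Lambda_\rho(Y_\rho(\mu))=\mu$ near $0$.

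Choose $A$ such that $|\Lambda_*(y)|>r+1$ for $|y|=A$. The identity persists on every disc centered at $0$ on which $|Y_\rho|<A$. For $\rho$ near $\rho_*$, it prevents $|Y_\rho|$ from reaching $A$ in $|\mu|<r$. So the functions $Y_\rho$ are uniformly bounded there.

By Montel's theorem, a subsequence converges to a holomorphic $Y$ on $|\mu|<r$ with $Y(0)=0$ and $\Lambda_*(Y(\mu))=\mu$. This extends $y_*$ beyond its radius of convergence, a contradiction. ∎

## 8. Conclusion

Degeneracy leaves most of the analytic structure of DFT intact. Every adiabatic connection considered here is piecewise analytic, and Görling–Levy theory is valid for an open dense set of densities. The one-dimensional theorem of [CL25] nevertheless fails in three dimensions, and a crossing at the Fermi level produces the exponents $4/3$, $2/3$ and $3/2$.

Our results concern a fixed torus, a fixed particle number and strictly positive densities. They leave several questions open.

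1. How does the number of exceptional couplings in Corollary 2.6 depend on $N$ and $\rho$? The proof gives no bound.
2. Which Puiseux exponents occur at higher degeneracies? This matters for symmetric densities, which need not belong to $\mathcal D_{\rm GL}$.
3. Which of these statements survive on $\mathbb R^3$, or in the thermodynamic limit?

## Appendix A. Facts about analytic functions

Analytic maps between Banach spaces are understood as locally convergent power series of continuous homogeneous polynomials. Their implicit function theorem is recalled in [CL25, Appendix A]. We use three further classical results.

- **Curve selection lemma** [Łoj65]. Let $A\subset\mathbb R^k$ be defined near a point $x\in\overline A$ by finitely many real analytic equations and inequalities. Then there is an analytic arc $c:(-\delta,\delta)\to\mathbb R^k$ with $c(0)=x$ and $c(t)\in A$ for $0<t<\delta$.
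- **Sard–Smale theorem** [Sma65]. The critical values of a smooth Fredholm map between second countable Banach manifolds form a meager set.
- **Vitali's theorem.** A uniformly bounded sequence of Banach-valued holomorphic functions on a disc that converges pointwise in norm on an interval converges locally uniformly on the disc.

The next lemma is a version of the Bernstein–Siciak theorem on separate analyticity [Sic69], with Bernstein's method of proof.

**Lemma A.1 (Propagation of joint analyticity).** *Let $B$ be an open ball in a real Banach space $X$, let $D\subset\mathbb C$ be an open disc centered at $0$, and let $Y$ be a complex Banach space. Let $V:B\times D\to Y$ be bounded, continuous and holomorphic in its second variable. If its restriction to real $t$ is analytic near $(x_1,t_1)$, then this restriction is analytic near $(x_1,0)$.*

*Proof.* We may take $x_1=0$ and $D$ to be the unit disc. The power series at $(0,t_1)$ extends $V$ to a bounded holomorphic function on the product of a complex ball and a disc $D_1$ around $t_1$. After rescaling $X$, we may assume that this ball has radius $2$ and that its real points lie in $B$.

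For real $x$ with $\|x\|\le1$, expand $z\mapsto V(zx,t)$ on $[-1,1]$ in Chebyshev polynomials. The coefficients $c_j(t)$ are holomorphic and uniformly bounded on $D$. On $D_1$ they satisfy $\|c_j\|\le C3^{-j}$, because the Bernstein ellipse of parameter $3$ lies in $|z|<2$.

Fix $r\in(|t_1|,1)$. The three-circles theorem, applied after a disc automorphism sending $t_1$ to $0$, gives $\|c_j(t)\|\le C\kappa^{-j}$ for $|t|\le r$. Here $C$ and $\kappa>1$ do not depend on $x$. The Chebyshev series therefore converges and is uniformly bounded for complex $|z|\le\delta$ and $|t|\le r$, with $\delta>0$ independent of $x$. Cauchy's estimates give
$$V(zx,t)=\sum_{l,i\ge0}a_{li}(x)z^lt^i,\qquad\|a_{li}(x)\|\le C\delta^{-l}r^{-i}.$$

Extend $a_{li}$ to $X$ by homogeneity of degree $l$. For $t$ near $t_1$, the sum $\sum_ia_{li}(x)t^i$ is a homogeneous polynomial in $x$. This property is expressed by linear identities between its values, namely that its polarization is multilinear and has the given diagonal. These identities extend to all $|t|<r$ by the identity theorem. So each $a_{li}$ is a homogeneous polynomial, and the bounds above prove analyticity at $(0,0)$. ∎
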